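\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\blin}{\beta_{\mathrm{lin}}}

\begin{document}

\title{Feedback Makes Erasures Almost Free in Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N$-receiver broadcast erasure channel with public feedback when each receiver knows the messages of some other receivers. Let $\hat T$ be the optimal number of channel uses per message packet, and let $\beta$ be the same quantity without erasures, that is, the index coding rate. If erasures are independent with probability at most $\epsilon$ and every receiver knows at most $d$ messages, we prove that
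$\beta\le\hat T\le\beta+c\,(d+1)$, where $c=\sum_{k\ge1}\epsilon^k/(1-\epsilon^k)$.
This holds for every $N$ and every information graph, and both rates are optimized over all codes, linear or not. With no restriction on $d$, we prove that $\hat T\le\blin+2\sqrt{c\blin}+c$, where $\blin$ is the linear index coding rate. Thus feedback replaces the multiplicative loss $1/(1-\epsilon)$ by an additive term of lower order. For perfect graphs and odd cycles with equal erasure probabilities, $\hat T=\beta+c$ up to an error exponentially small in $\beta$. We also show that feedback can be nearly useless when side information is a joint nonlinear function of the messages.
\end{abstract}

\section{Introduction}

On a broadcast erasure channel, acknowledgments let the transmitter exploit packets that reached the wrong receiver. The resulting capacity region was found for two receivers in \cite{GT}. It was then found for three receivers, and for any number under symmetry or fairness conditions, in \cite{Wang}, \cite{GGT}. In particular, with independent erasures of probability $\epsilon$, delivering $N$ messages of unit size takes time $\sum_{k=1}^N1/(1-\epsilon^k)=N+O(1)$.

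In index coding \cite{BBJK}, \cite{AHLSW}, \cite{BKL} the channel has no erasures, but each receiver starts with some of the other messages, as specified by an information graph. The optimal rate $\beta$ can be far smaller than $N$. It is unknown for most graphs, and linear codes do not always attain it \cite{ESG}.

Papadopoulos and Georgiadis \cite{PG} combined the two problems. They gave an outer bound for $N$ receivers and matched it for two receivers with linear side information. Their codes for more receivers assume an errorless channel, and they asked for tighter bounds in the presence of erasures. Ghorbel, Kobayashi and Yang \cite{GKY} later extended the results of \cite{Wang}, \cite{GGT} to side information formed by independent random caching.

For an arbitrary information graph, one can protect an optimal index code with an erasure code and finish in time $\beta/(1-\epsilon)$. Without feedback this is optimal. It is not evident that feedback can do much better: a receiver may need the entire index codeword, and feedback cannot speed up the delivery of that codeword to even one receiver.

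\noindent\textbf{Contributions of this work}

We show that feedback removes almost all of this loss. Put $c=\sum_{k\ge1}\epsilon^k/(1-\epsilon^k)$, which is about $0.12$ for $\epsilon=0.1$ and $1.61$ for $\epsilon=0.5$. For messages of equal size and a graph of maximum out-degree $d$, our main result (Theorem \ref{thm:main}) states that the optimal completion rate satisfies
\[
\beta\le\hat T\le\beta+c\,(d+1),\qquad \hat T\le\blin+2\sqrt{c\blin}+c .
\]
The theorem covers all rate vectors and also some correlated erasures. It gives $\hat T=(1+o(1))\beta$ for all graphs with $d=o(\sqrt N)$, although neither $\beta$ nor an optimal code is known for them. The same holds for graphs of any density, provided that $\beta\to\infty$ and linear index codes are asymptotically optimal. We do not settle the case of dense graphs that require nonlinear codes. We also strengthen the outer bound of \cite{PG} for information graphs, and determine $\hat T$ for perfect graphs and odd cycles up to an exponentially small error.

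The proof has two steps. First we relate $\hat T$, in both directions, to \emph{locally decodable} index codes \cite{HL}, \cite{NKLD}, in which each receiver reads only part of the codeword. The retransmission scheme used here is that of \cite{Wang}, \cite{GGT}, \cite{GKY}. Then we show how to make index codes local. For arbitrary codes we refine the covering by random translates of \cite{AHLSW}, \cite{Maz}, so that the translates form a product set. For linear codes we place a coded caching scheme \cite{MN}, \cite{WSJTC} inside the codeword.

\section{Notation, channel model and codes}

\noindent\textbf{Notation}

We write $[N]=\{1,\dots,N\}$, $M^c=[N]\setminus M$, $\bW_M=(W_i)_{i\in M}$ and $\bZ^l=(\bZ(1),\dots,\bZ(l))$. Packets are elements of a finite field $\F_q$, and entropies are to base $q$. The number of receivers is fixed while the block parameter $n$ tends to infinity.

\noindent\textbf{Channel model}

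In slot $l$ the transmitter sends a packet $X(l)$. The output $Y_i(l)$ of receiver $i$ is $X(l)$ if $Z_i(l)=1$ and an erasure if $Z_i(l)=0$. The vectors $\bZ(l)$ are i.i.d.\ and independent of the messages, and everyone learns $\bZ(l)$ after slot $l$. For nonempty $B\subseteq[N]$, let $\epsilon_B<1$ be the probability that a packet is erased at all receivers in $B$.

Fix $0<\epsilon<1$. The channel is \emph{$\epsilon$-bounded} if
\[
\Pr\big(Z_i(l)=0\mid Z_1(l),\dots,Z_{i-1}(l)\big)\le\epsilon\quad\text{almost surely, for all }i .
\]
This includes independent erasures with probabilities at most $\epsilon$, and mixtures of such laws. The channel is \emph{$\epsilon$-symmetric} if the erasures are independent and each has probability $\epsilon$. We put
\[
c_k=\sum_{j=1}^k\frac{\epsilon^j}{1-\epsilon^j},\qquad c=\lim_{k\to\infty}c_k .
\]

\noindent\textbf{Messages and side information}

Given a nonzero vector $\br\ge\boldsymbol0$, the messages $W_i$ are independent and uniform on $\F_q^{\lceil nr_i\rceil}$. Receiver $i$ wants $W_i$ and knows $\bW_{\cN(i)}$. Here $\cN(i)\subseteq[N]\setminus\{i\}$ is its set of outgoing neighbors in the information graph $G$. We put
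\[
\cN[i]=\cN(i)\cup\{i\},\qquad r^*=\max_i r_i,\qquad D(\br)=\max_i\sum_{j\in\cN[i]}r_j .
\]

\noindent\textbf{Channel codes and completion rate}

In a channel code, $X(l)$ is a function of the messages and $\bZ^{l-1}$. Each receiver decodes from its outputs, the feedback and its side information. An error occurs if some receiver is wrong. The \emph{completion rate} $\hat T(\br)$ is the infimum of all $\theta$ for which there are codes with at most $\theta n$ slots and error probability tending to zero. The capacity region is $\{\br:\hat T(\br)\le1\}$, so $\hat T$ is the function called the broadcast rate in \cite{PG}.

\noindent\textbf{Index codes}

An index code of length $\ell$ maps the messages to a word $x\in\F_q^\ell$, which is delivered without erasures. It has \emph{locality} $m$ if each receiver $i$ decodes from its side information and $x_{E_i}$, where $E_i\subseteq[\ell]$ is a fixed set of size at most $m$.

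Let $\cL(\br)$ be the set of pairs $(b,\lambda)$ with the following property: for every $\delta>0$ and all large $n$, some index code has length at most $(b+\delta)n$, locality $(\lambda+\delta)n$ and error probability at most $\delta$. This set is closed. The \emph{index coding rate} $\beta(\br)$ is the least $b$ that occurs in it.

The \emph{linear rate} $\blin(\br)$ is the infimum of $\ell/t$ over all $t\geq1$, all finite fields $\F$, and all zero-error index codes over $\F$ with linear encoder and decoders, length $\ell$, and at least $tr_i$ symbols in message $i$. When all $r_i=1$ we omit the argument $\br$.

\section{Preliminaries}\label{sec:prelim}

The three lemmas below are proved in the Appendix. The first is a special case of \cite[Lemma 5]{PG}. For a channel code with $m$ slots, a set $M\subseteq[N]$ and a nonempty set $B\subseteq[N]$, define
\[
F(M,B)=\sum_{l=1}^{m}H\big(X(l)\mid\bW_{M^c},\bY_B^{l-1},\bZ^{l-1}\big).
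\]

\begin{lem}\label{lem:info}
$I(\bW_M;\bY_B^m,\bZ^m\mid\bW_{M^c})=(1-\epsilon_B)F(M,B)$.
\end{lem}

The second lemma says that the cost of erasures depends on how much one receiver needs, and not on how much is sent. After one uncoded pass the receivers hold random caches, and the remaining time is the delivery time found in \cite{GKY}. We include a short proof that allows overlapping demands.

\begin{lem}\label{lem:deliver}
Let the channel be $\epsilon$-bounded, let $b,\lambda>0$, and let $\theta>b+c_N\lambda$. For each $n$, let $\ell\le bn$ and let $E_1,\dots,E_N\subseteq[\ell]$ have size at most $\lambda n$. For large $n$ there is a feedback scheme with at most $\theta n$ slots that, given $x\in\F_q^\ell$, delivers $x_{E_i}$ to each receiver $i$. Its failure event does not depend on $x$ and has probability tending to zero. Given the feedback, every transmitted packet is linear in $x$.
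\end{lem}

A subset $\cC$ of a finite abelian group $\Omega$ has about $|\Omega|/|\cC|$ translates that cover $\Omega$. The third lemma shows that the translations can be taken from a product set. It is a one-shot relative of the multivariate covering lemma \cite{EK}.

\begin{lem}\label{lem:cover}
Let $\Omega=\Omega_1\times\dots\times\Omega_N$ be a product of finite abelian groups, let $\cC\subseteq\Omega$ be nonempty, and put $\Lambda=1+\ln(2|\Omega|)$. There are sets $\cT_j\subseteq\Omega_j$ with
\[
\prod_{j=1}^N|\cT_j|\le\Lambda^{2N}\frac{|\Omega|}{|\cC|}
\]
such that for every $w\in\Omega$, some $s\in\cT_1\times\dots\times\cT_N$ satisfies $w+s\in\cC$.
\end{lem}

\section{Outer bounds for $N$ receivers}

The results of this section hold for arbitrary erasure statistics. The first shows that a fast channel code contains a local index code.

\begin{thm}\label{thm:local}
Let $\epsilon_{\min}=\min_i\epsilon_{\{i\}}$. Then
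\[
\Big((1-\epsilon_{[N]})\hat T(\br),\ (1-\epsilon_{\min})\hat T(\br)\Big)\in\cL(\br).
\]
In particular, $\hat T(\br)\ge\beta(\br)/(1-\epsilon_{[N]})\ge\beta(\br)$.
\end{thm}

\begin{IEEEproof}
Fix $\theta>\hat T(\br)$ and $\delta>0$. For large $n$, take a code with at most $\theta n$ slots and error probability at most $\delta/2$. By Markov's inequality, the erasure patterns with conditional error probability at most $\delta$ have total probability at least $1/2$. With probability tending to one, at most $((1-\epsilon_{[N]})\theta+\delta)n$ packets reach some receiver, and at most $((1-\epsilon_{\min})\theta+\delta)n$ reach any one receiver.

Fix a pattern with all these properties. The packets that reach some receiver are now functions of the messages alone. They form an index code in which receiver $i$ reads the packets it would have received. Let $\theta\downarrow\hat T(\br)$.
\end{IEEEproof}

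\emph{Note:} Without feedback, the error probability of a receiver depends only on its own channel. On an $\epsilon$-symmetric channel we may then make all erasure patterns identical, so that $\epsilon_{[N]}=\epsilon$. Theorem \ref{thm:local} shows that the optimal rate without feedback is exactly $\beta(\br)/(1-\epsilon)$.

The next theorem combines the permutation bound of \cite{PG} with the linear programming bound of \cite{BKL}. Let $\mathcal P(\br)$ be the set of nondecreasing submodular functions $f$ on subsets of $[N]$ such that $f(\emptyset)=0$ and
\begin{equation}\label{eq:P}
f(M)=f(M\setminus\{i\})+r_i\quad\text{whenever }i\in M\text{ and }\cN(i)\cap M=\emptyset .
\end{equation}

\begin{thm}\label{thm:outer}
For every $\theta>\hat T(\br)$ there is $f\in\mathcal P(\br)$ with the following property. Let $M_0\subseteq[N]$ and $k\ge0$. For $j\in[k]$, let $i_j\in M_{j-1}$ satisfy $\cN(i_j)\cap M_{j-1}=\emptyset$, and put $M_j=M_{j-1}\setminus\{i_j\}$ and $B_j=\{i_1,\dots,i_j\}$. Then
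\[
\theta\ge\sum_{j=1}^k\frac{r_{i_j}}{1-\epsilon_{B_j}}+\frac{f(M_k)}{1-\epsilon_{[N]}} .
\]
\end{thm}

\begin{IEEEproof}
Take codes with $m\le\theta n$ slots and vanishing error probability. If $i\in M\cap B$ and $\cN(i)\cap M=\emptyset$, Fano's inequality gives $I(W_i;\bY_B^m,\bZ^m\mid\bW_{M^c})=nr_i+o(n)$. By the chain rule and Lemma \ref{lem:info},
\begin{equation}\label{eq:step}
F(M,B)=F(M\setminus\{i\},B)+\frac{nr_i}{1-\epsilon_B}+o(n).
\end{equation}
Define
\[
f_n(M)=\tfrac1n(1-\epsilon_{[N]})F(M,[N])=\tfrac1nH(\bY_{[N]}^m\mid\bW_{M^c},\bZ^m).
\]
This function is bounded, nondecreasing, and zero at $\emptyset$. It is submodular because $nf_n(M)=H(\bY^m_{[N]},\bW_{M^c}\mid\bZ^m)-\sum_{j\notin M}H(W_j)$. Let $f$ be a limit point of $(f_n)$. By (\ref{eq:step}) with $B=[N]$, we have $f\in\mathcal P(\br)$.

Finally, $F(M,B)\le\theta n$, and $F(M,B)$ does not increase when $B$ grows. Apply (\ref{eq:step}) to $(M_{j-1},B_j,i_j)$ for $j=1,\dots,k$, enlarging the receiver set between steps. This gives
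\[
\theta n\ge\sum_{j=1}^k\frac{nr_{i_j}}{1-\epsilon_{B_j}}+F(M_k,[N])+o(n).
\]
Divide by $n$ and pass to the limit.
\end{IEEEproof}

Dropping the last term gives the bound of \cite{PG} for information graphs.

\section{Local decoding and achievability for $N$ receivers}

Throughout this section the channel is $\epsilon$-bounded.

\begin{thm}\label{thm:inner}
If $(b,\lambda)\in\cL(\br)$, then $\hat T(\br)\le b+c_N\lambda$.
\end{thm}

\begin{IEEEproof}
Fix $\theta>b+c_N\lambda$. For every small $\delta>0$, take an index code as in the definition of $\cL(\br)$ and deliver its codeword by Lemma \ref{lem:deliver}, with parameters $b+\delta$ and $\lambda+\delta$. This uses at most $\theta n$ slots and has error probability at most $\delta+o(1)$.
\end{IEEEproof}

It remains to find index codes that are both short and local.

\noindent\textbf{Arbitrary index codes}

\begin{prop}\label{prop:shift}
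$(\beta(\br),D(\br))\in\cL(\br)$.
\end{prop}

\begin{IEEEproof}
Fix $\delta>0$ and take an index code of length $\ell\le(\beta(\br)+\delta)n$ with error probability at most $1/2$. Let $\Omega_j=\F_q^{\lceil nr_j\rceil}$. For some codeword, the set $\cC$ of message tuples that produce this codeword and are decoded correctly satisfies $|\cC|\ge\frac12q^{-\ell}|\Omega|$. Fixing that codeword in the decoders gives functions $\phi_i$ such that
\begin{equation}\label{eq:check}
v_i=\phi_i(v_{\cN(i)})\quad\text{for all }v\in\cC\text{ and all }i .
\end{equation}

Take the sets $\cT_j$ of Lemma \ref{lem:cover}. The new encoder chooses $s_j\in\cT_j$ so that $v=(W_j+s_j)_{j\in[N]}$ lies in $\cC$. It sends $N$ blocks, where block $j$ names $s_j$ using $\lceil\log_q|\cT_j|\rceil\le\lceil nr_j\rceil$ packets. Since $\Lambda=O(n)$, the total length is at most $\ell+O(\log n)$.

Receiver $i$ reads only the blocks $j\in\cN[i]$, which contain at most $nD(\br)+N$ packets. It computes $v_j=W_j+s_j$ for $j\in\cN(i)$, obtains $v_i$ from (\ref{eq:check}), and outputs $v_i-s_i=W_i$. The new code makes no errors.
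\end{IEEEproof}

\noindent\textbf{Linear index codes}

In a linear code, a receiver needs only a short function of the codeword, and anyone who holds the codeword can compute that function. We let each receiver read a fraction $\mu$ of many codewords and treat them as its cache. The missing function values are then supplied by the coded caching scheme of \cite{MN}. The observation that coded caching can deliver linear functions is due to \cite{WSJTC}.

\begin{prop}\label{prop:digest}
For every $\mu\in(0,1]$,
\[
\Big(\blin(\br)+\frac{1-\mu}{\mu}\,r^*,\ \ \mu\blin(\br)+(1-\mu)r^*\Big)\in\cL(\br).
\]
\end{prop}

\begin{IEEEproof}
Say that a zero-error index code has \emph{digests of size $s$} if there are maps $g_i:\F_q^\ell\to\F_q^s$ such that receiver $i$ can decode from $g_i(x)$ and its side information. A linear decoder computes $W_i=A_ix+A_i'\bW_{\cN(i)}$ for some matrices $A_i,A_i'$. Thus $A_ix$ is a digest of the same size as $W_i$.

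Take a nearly optimal linear code over any field, repeat it, and set surplus message symbols to zero. Re-encoding messages, codewords and digests between that field and $\F_q$ costs $O(1)$ packets. Hence for every $\delta>0$ and all large $n_0$ there is a zero-error code with block parameter $n_0$, length $\ell\le(\blin(\br)+\delta)n_0$, and digests of size $s\le(r^*+\delta)n_0$.

Since $\cL(\br)$ is closed, we may assume that $\mu$ is rational and less than $1$. Let $p(S)=\mu^{|S|}(1-\mu)^{N-|S|}$, and choose an integer $K\ge1$ such that $Kp(S)$ is an integer for every $S\subseteq[N]$. Take $n_0=\lceil n/K\rceil$, split each message into $K$ parts, and encode the parts separately. Label exactly $Kp(S)$ of the $K$ codewords with the set $S$.

For $i\in S$, let $d(S,i)$ be the concatenation of the digests $g_i(x)$ over all codewords $x$ labeled $S\setminus\{i\}$. Its length is $sKp(S)(1-\mu)/\mu$, which does not depend on $i$. The new code sends all $K$ codewords, together with
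\[
V(S)=\sum_{i\in S}d(S,i)\quad\text{for every nonempty }S .
\]
Its length is at most $K(\ell+s(1-\mu)/\mu)$.

Receiver $i$ reads the codewords whose label contains $i$, and the strings $V(S)$ with $i\in S$. Since $\sum_{S\ni i}p(S)=\mu$, it reads $K(\mu\ell+(1-\mu)s)$ packets. For $i\in S$ and $j\in S\setminus\{i\}$, the label $S\setminus\{j\}$ contains $i$, so the receiver can compute $d(S,j)$. Subtracting these strings from $V(S)$ leaves $d(S,i)$. Receiver $i$ therefore knows its digest of all $K$ codewords, and decodes $W_i$.
\end{IEEEproof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every $N$, every information graph, every $\br$ and every $\epsilon$-bounded channel,
\begin{align}
\beta(\br)\ \le\ \hat T(\br)\ &\le\ \beta(\br)+c\,D(\br),\label{eq:main1}\\
\hat T(\br)\ &\le\ \blin(\br)+2\sqrt{c\,r^*\blin(\br)}+c\,r^*.\label{eq:main2}
\end{align}
\end{thm}

\begin{IEEEproof}
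Inequality (\ref{eq:main1}) follows from Theorems \ref{thm:local} and \ref{thm:inner} and Proposition \ref{prop:shift}. For (\ref{eq:main2}), write $b=\blin(\br)$. Theorem \ref{thm:inner} and Proposition \ref{prop:digest} give
\[
\hat T(\br)\le b+\frac{1-\mu}{\mu}r^*+c\mu b+cr^* .
\]
If $r^*\le cb$, take $\mu=\sqrt{r^*/(cb)}$. Otherwise take $\mu=1$ and use $cb\le\sqrt{cr^*b}$.
\end{IEEEproof}

By (\ref{eq:main1}), the capacity region contains $\{\br:\beta(\br)+cD(\br)\le1\}$ and is contained in the errorless region $\{\br:\beta(\br)\le1\}$.

\emph{Note (linear channel codes):} Let $\beta_q$ be the linear index coding rate over $\F_q$ itself. Starting from such a code, the scheme behind (\ref{eq:main2}) is linear given the feedback. Conversely, the proof of Theorem \ref{thm:local} turns a linear channel code into a linear index code. A linear index code with error probability below $1/2$ can be decoded linearly without error. So for \emph{every} graph with unit rates, the best linear channel codes have completion rate $\beta_q+O(\sqrt{\beta_q})$, where the implied constant depends only on $\epsilon$.

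\emph{Note (linear side information):} Inequality (\ref{eq:main1}) also holds when receiver $i$ knows only some linear function of $\bW_{\cN[i]}$. The same proof applies, since the receiver can compute that function of $v_{\cN[i]}$ from the shifts it reads.

\section{Related index coding results}

\subsection{Graphs for which erasures are asymptotically free}

In this subsection all $r_i=1$.

\begin{cor}\label{cor:sparse}
Let $G$ have maximum out-degree $d$ and $e$ directed edges, and let the channel be $\epsilon$-bounded. Then:
\begin{enumerate}
\item $\hat T\le\beta+c(d+1)\le\beta\,\big(1+c(d+1)^2/N\big)$.
\item $\hat T\le\beta+2\sqrt{ce}+c$.
\item If $G$ is vertex-transitive, then $\hat T\le\beta\,\big(1+c(d+1)/N\big)$.
\end{enumerate}
\end{cor}

\begin{IEEEproof}
1) Repeatedly choose a node and delete it together with its outgoing neighbors. At least $N/(d+1)$ nodes are chosen, and they induce an acyclic subgraph. Hence $\beta\ge N/(d+1)$ by the acyclic subgraph bound \cite{BBJK}. Now apply (\ref{eq:main1}).

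2) By part 1 we may assume $e>0$. Put $h=\sqrt{e/c}$. At most $e/h$ nodes have out-degree above $h$, and we send their messages uncoded. The other nodes induce a subgraph with index coding rate at most $\beta$, to which we apply Proposition \ref{prop:shift}. Thus $(\beta+e/h,\,h+1)\in\cL$, and Theorem \ref{thm:inner} applies.

3) Split the messages into equal parts, one for each automorphism of $G$. On each part use the code of Proposition \ref{prop:shift}, relabeled by that automorphism. The total length of the blocks belonging to a node is then the same for all nodes. Hence $(\beta,(d+1)\beta/N)\in\cL$, and Theorem \ref{thm:inner} applies.
\end{IEEEproof}

For the remaining graphs, the question reduces to one about errorless channels.

\begin{cor}\label{cor:equiv}
For any sequence of graphs, the following are equivalent.
\begin{enumerate}
\item For every fixed $\epsilon$, we have $\hat T/\beta\to1$ on the $\epsilon$-symmetric channel.
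\item There are pairs $(b,\lambda)\in\cL$ with $b/\beta\to1$ and $\lambda/\beta\to0$.
\end{enumerate}
\end{cor}

\begin{IEEEproof}
Theorem \ref{thm:inner} and the bound $\hat T\ge\beta$ show that 2) implies 1). Conversely, $(\hat T,(1-\epsilon)\hat T)\in\cL$ by Theorem \ref{thm:local}. Let $\epsilon\to1$ slowly enough along the sequence.
\end{IEEEproof}

\subsection{Tightness for certain types of information graphs}

An undirected edge means that its two ends know each other's messages. Perfect graphs include the forests, even cycles and even antiholes that are solved in \cite{PG} for the errorless channel.

\begin{cor}\label{cor:perfect}
Let the channel be $\epsilon$-symmetric and let all $r_i=1$.
\begin{enumerate}
\item If $G$ is perfect with independence number $\alpha$, then $\alpha+c_\alpha\le\hat T\le\alpha+c_N$.
\item If $G$ is a cycle of length $N=2g+1\ge5$, then $N/2+c_{g-1}\le\hat T\le N/2+c_N$.
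\end{enumerate}
\end{cor}

\begin{IEEEproof}
We use the identity $\sum_{j=1}^k1/(1-\epsilon^j)=k+c_k$.

1) The lower bound is that of \cite{PG}: in Theorem \ref{thm:outer}, let $M_0$ be a maximum independent set and take $k=\alpha$. For the upper bound, a perfect graph can be partitioned into $\alpha$ cliques \cite{Lov}. Sending the sum of the messages in each clique gives $(\alpha,1)\in\cL$.

2) Split each message in two, assign one half to each incident edge, and send one sum per edge. This gives $(N/2,1)\in\cL$.

For the lower bound, apply Theorem \ref{thm:outer} with $M_0=\{1,2\}\cup\{4,6,\dots,2g\}$, removing the nodes $4,6,\dots,2g$. We obtain $\theta\ge g-1+c_{g-1}+f(\{1,2\})$. Rotating the cycle gives the same bound with $f(\{2,3\})$. By submodularity, monotonicity and (\ref{eq:P}),
\[
f(\{1,2\})+f(\{2,3\})\ge f(\{1,2,3\})+f(\{2\})\ge f(\{1,3\})+f(\{2\})=3 .
\]
Averaging the two bounds gives $\theta\ge g+\frac12+c_{g-1}$.
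\end{IEEEproof}

In these two cases $\beta=\alpha$ and $\beta=N/2$, respectively \cite{BKL}. Since $c-c_k\le\epsilon^{k+1}/(1-\epsilon)^2$, we get $\hat T=\beta+c$ up to an error exponentially small in $\beta$. For example, a perfect graph with $\alpha=100$ and $\epsilon=1/2$ has $\hat T\approx101.61$ for any number of receivers, compared with $200$ without feedback. For odd cycles, the bound of \cite{PG} is $g+c_g$, which falls short by nearly $1/2$ when $g$ is large.

\subsection{Joint side information}

The conclusion of \cite{PG} proposes side information that is an arbitrary function of all the messages. The definitions of $\hat T$, $\beta$ and $\cL$, and the proof of Theorem \ref{thm:local}, carry over unchanged. We show that erasures are no longer almost free in this model.

Let $Q=q^n$. Receivers $1,\dots,m$ have no side information and want the coordinates of $U\in\F_Q^m$. For $k\in[K]$, receiver $m+k$ wants $(A_k,B_k)\in\F_Q^m\times\F_Q$. It knows $A_k$ and $S_k=B_k+\langle A_k,U\rangle$. Every receiver lacks exactly $n$ packets. Conveying $U$ is necessary and sufficient, so $\beta=m$.

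\begin{prop}\label{prop:joint}
On the $\epsilon$-symmetric channel, if $K>2m/(1-\epsilon)$, then
\[
\frac{m}{1-\epsilon+1/K}\le\hat T\le\frac{m}{1-\epsilon}.
\]
\end{prop}

\begin{IEEEproof}
Sending $U$ with an erasure code gives the upper bound, so $2\hat T<K$. By Theorem \ref{thm:local}, it suffices to prove the following. If $2b<K$, and for all large $n$ some index code has length at most $bn$, locality $\lambda n$ and error probability at most $1/2$, then $m\le\lambda+b/K$.

The variables $U,A_1,\dots,A_K,S_1,\dots,S_K$ are independent and uniform. Fix values of the $S_k$ for which the error probability is at most $1/2$. For at least $Q^m/3$ values $u$ of $U$, the code succeeds on at least a quarter of the tuples $(A_1,\dots,A_K)$. For each such $u$, there is a codeword $x$ such that a fraction at least $q^{-bn}/4$ of the tuples produce $x$ and succeed.

Given $x$, the decoder of receiver $m+k$ is a function of $A_k$ alone, and a correct output determines $\langle A_k,u\rangle$. Hence for some $k$, this function gives $\langle A_k,u\rangle$ for a fraction at least $\gamma=(q^{-bn}/4)^{1/K}$ of all $A_k$. Assign to $u$ the pair consisting of $k$ and the packets of $x$ read by receiver $m+k$. There are at most $Kq^{\lambda n}$ such pairs.

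Two distinct values of $u$ have equal inner products with a fraction $1/Q$ of all $A_k$. So if $t$ values of $u$ are assigned the same pair, inclusion--exclusion gives $t\gamma-t^2/(2Q)\le1$. Since $2b<K$, we have $\gamma^2Q\to\infty$, and this inequality fails for $t=\lceil2/\gamma\rceil$ and large $n$. Each pair is therefore assigned to at most $2/\gamma$ values. It follows that $Q^m/3\le2Kq^{\lambda n}/\gamma$. Take logarithms, divide by $n$, and let $n\to\infty$.
\end{IEEEproof}

\section{Conclusion}

We reduced the broadcast erasure channel with feedback and message side information to errorless index coding, for any number of receivers. The loss is at most a constant multiple of the degree for arbitrary codes, and of the order of the square root of the rate for linear codes.

Two questions remain open. The first is whether $\hat T/\beta\to1$ for every sequence of information graphs with $\beta\to\infty$. By Corollary \ref{cor:equiv} this is a question about the locality of nonlinear index codes on dense graphs. Proposition \ref{prop:joint} shows that a positive answer must use the form of the side information. The second question is whether the square-root term in (\ref{eq:main2}) is ever needed.

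\appendices

\section{Proofs of Lemmas in Section \ref{sec:prelim}}

\begin{IEEEproof}[Proof of Lemma \ref{lem:info}]
Expand the mutual information over the slots by the chain rule. The vector $\bZ(l)$ is independent of the messages and of the past. Given $\bZ(l)$, the output $\bY_B(l)$ is constant if the packet is erased throughout $B$, and is equivalent to $X(l)$ otherwise. The $l$th term is therefore
\[
(1-\epsilon_B)\,I\big(\bW_M;X(l)\mid\bW_{M^c},\bY_B^{l-1},\bZ^{l-1}\big).
\]
Since $X(l)$ is a function of the messages and $\bZ^{l-1}$, this mutual information equals the $l$th term of $F(M,B)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:deliver}]
We use randomness shared by all parties, and fix it at the end.

\emph{Reduction to symmetric erasures.} In each slot let $p_i=\Pr(Z_i=1\mid Z_1,\dots,Z_{i-1})\ge1-\epsilon$. Receiver $i$ keeps a received packet with probability $(1-\epsilon)/p_i$, using a fresh shared coin. Conditioned on the erasures and coins of receivers $1,\dots,i-1$, it then holds the packet with probability $1-\epsilon$. Everyone knows which packets are kept. We may thus assume that the channel is $\epsilon$-symmetric.

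\emph{Parameters.} Fix an integer $J\ge2$ and $\eta>0$. For $j\in[J]$ and nonempty $S\subseteq[N]$, put
\[
\pi_j(S)=(1-\epsilon^j)^{|S|}\epsilon^{j(N-|S|)},\qquad
w_j=\frac{\lambda\epsilon^j}{1-\epsilon^j},\qquad
m_j(S)=\big\lceil n(1+\eta)^jw_j\pi_j(S)\big\rceil .
\]
We construct strings $P_j(S)$ of $m_j(S)$ packets, to be learned by all receivers in $S$.

\emph{Round 0.} Send each packet of $x$ once. For $i\in S$, let $L(S,i)$ list the packets indexed by $E_i$ that were received by exactly the set $S\setminus\{i\}$. Its expected length is at most
\[
\lambda n\,\pi_1(S)\frac{\epsilon}{1-\epsilon}=nw_1\pi_1(S).
\]
So with probability tending to one, every $L(S,i)$ has length at most $m_1(S)$. Pad it with zeros to that length and put $P_1(S)=\sum_{i\in S}L(S,i)$. A receiver $i\in S$ holds every $L(S,i')$ with $i'\ne i$. Hence it can recover $x_{E_i}$ once it knows $P_1(S)$ for all $S\ni i$.

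\emph{Round $j$, for $1\le j<J$.} Send each packet of each $P_j(S)$ once. If a packet of $P_j(S)$ is received by exactly the set $A$, append it to a list $Q_j(S\cup A)$.

Fix $S'$ and $i\in S'$. The entries of $Q_j(S')$ that $i$ missed are those with $i\in S\setminus A$. To count them, let $S$ and $A$ be independent random sets that contain each receiver independently with probabilities $1-\epsilon^j$ and $1-\epsilon$. Their union contains each receiver independently with probability $1-\epsilon^{j+1}$. Therefore
\[
w_j\Pr(S\cup A=S',\ i\in S\setminus A)
=w_j\frac{(1-\epsilon^j)\epsilon}{1-\epsilon^{j+1}}\,\pi_{j+1}(S')
=w_{j+1}\pi_{j+1}(S').
\]
The number $u$ of missed entries is thus a sum of $O(n)$ independent indicators with total mean $n(1+\eta)^jw_{j+1}\pi_{j+1}(S')+O(1)$. With probability tending to one, $m_{j+1}(S')-u$ is at least a positive constant times $n$.

Let $P_{j+1}(S')$ consist of $m_{j+1}(S')$ independent, uniformly random linear combinations of the entries of $Q_j(S')$. The coefficients of the $u$ missed entries fail to have full column rank with probability at most $q^{u-m_{j+1}(S')}$. So with probability tending to one, receiver $i$ can recover $Q_j(S')$ from $P_{j+1}(S')$.

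Every packet of a string $P_j(S)$ with $i\in S$ lies in some $Q_j(S')$ with $i\in S'$. Hence a receiver that knows $P_{j+1}(S')$ for all $S'\ni i$ also knows $P_j(S)$ for all $S\ni i$.

\emph{Round $J$.} For each receiver $i$ in turn, repeat each packet of each $P_J(S)$ with $S\ni i$ until $i$ receives it. With probability tending to one, $2N\sum_Sm_J(S)/(1-\epsilon)$ slots suffice, and we stop at that limit. The receivers then decode the rounds in reverse order.

\emph{Duration.} We have $\sum_{S\ne\emptyset}\pi_j(S)=1-\epsilon^{jN}$. The number of slots divided by $n$ is therefore at most
\[
b+\sum_{j=1}^{J-1}(1+\eta)^jw_j(1-\epsilon^{jN})+\frac{2N(1+\eta)^Jw_J}{1-\epsilon}+o(1).
\]
Moreover, $w_J\to0$ as $J\to\infty$, and
\[
\sum_{j\ge1}w_j(1-\epsilon^{jN})=\lambda\sum_{j\ge1}\sum_{k=1}^N\epsilon^{jk}=\lambda c_N .
\]
Choosing first $J$ large and then $\eta$ small brings the duration below $\theta n$ for large $n$.

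The number of failure events above is independent of $n$, and none of them depends on $x$. By averaging, some fixed value of the shared randomness gives a failure probability tending to zero. All transmitted packets are linear in $x$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:cover}]
We first find a regularly branching part of $\cC$. Put $\cC_N=\cC$. Given a nonempty set $\cC_j\subseteq\Omega_1\times\dots\times\Omega_j$, let $a(t)$ be the number of strings of length $j-1$ with at least $t$ extensions in $\cC_j$. Then
\[
\sum_{t=1}^{|\Omega_j|}a(t)=|\cC_j|,\qquad\sum_{t=1}^{|\Omega_j|}\frac1t\le\Lambda .
\]
Hence some $t_j\le|\Omega_j|$ satisfies $t_ja(t_j)\ge|\cC_j|/\Lambda$. Let $\cC_{j-1}$ be the set of strings with at least $t_j$ extensions in $\cC_j$. The set $\cC_0$ consists of the empty string, so multiplying these inequalities gives $\prod_jt_j\ge|\cC|/\Lambda^N$.

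Now let $\cT_j$ be the set of values of
\[
n_j=\Big\lceil\frac{|\Omega_j|}{t_j}\ln(2|\Omega|)\Big\rceil\le\Lambda\frac{|\Omega_j|}{t_j}
\]
independent uniform samples from $\Omega_j$. Fix $v\in\cC_{j-1}$ and $w_j\in\Omega_j$. The probability that no $s_j\in\cT_j$ satisfies $(v,w_j+s_j)\in\cC_j$ is at most
\[
\exp\big(-n_jt_j/|\Omega_j|\big)\le\frac1{2|\Omega|}.
\]
There are at most $|\Omega|$ pairs $(v,w_j)$, so some choice of $\cT_j$ works for all of them.

Given $w\in\Omega$, choose $s_1,\dots,s_N$ in order so that $(w_1+s_1,\dots,w_j+s_j)\in\cC_j$ at every step. Then $w+s\in\cC$. Finally,
\[
\prod_j|\cT_j|\le\frac{\Lambda^N|\Omega|}{\prod_jt_j}\le\Lambda^{2N}\frac{|\Omega|}{|\cC|}.
\]
\end{IEEEproof}

\end{document}
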